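\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\al{\alpha}\def\ga{\gamma}\def\ka{\kappa}\def\la{\lambda}\def\La{\Lambda}
\def\ep{\varepsilon}\def\om{\omega}
\def\AR{\mathcal A}\def\BR{\mathcal B}\def\CR{\mathcal C}\def\DR{\mathcal D}
\def\ER{\mathcal E}\def\OR{\mathcal O}\def\bb{\mathfrak b}

\begin{document}
\title[Optimal regularity for compactness]{Critical points of the Moser--Trudinger functional on conical singular surfaces: optimal regularity for compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
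Quantization and compactness for positive critical points of the Moser--Trudinger functional on a closed surface with conical singularities are known for $C^1$ data. We determine the regularity that is really needed. If no angle exceeds $2\pi$, the energy is quantized when the weight has modulus of continuity $o(|\log r|^{-1/2})$, and compactness holds at every energy when the modulus is $o(|\log r|^{-2})$. Near an angle larger than $2\pi$ the required modulus is $r\exp(o(|\log r|^{1/2}))$. In each of these three conditions, replacing $o$ by $O$ makes the result false. We also find the threshold for the nonlinearities $e^{u^p}$, $1<p<2$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $(\Sigma,g_1)$ be a closed connected surface and $f$ a positive function. We study the positive critical points of
\[F_1(u)=\int_\Sigma(e^{u^2}-1)f\,dv_{g_1}\quad\text{constrained to}\quad \int_\Sigma(|\nabla u|^2+u^2)\,dv_{g_1}=\beta .\]
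For large $\beta$ the functional is unbounded, and existence proofs depend on knowing the levels at which solutions can blow up. Druet \cite{D} proved energy quantization on planar domains, and Yang \cite{Y} extended it to surfaces. Druet and Thizy \cite{DT} showed that the weak limit of a blow-up sequence vanishes. Malchiodi and Martinazzi \cite{MM} found that on the disk the energy approaches $4\pi$ from above. De Marchis, Malchiodi, Martinazzi and Thizy \cite{DMMT} then obtained compactness and existence for all $\beta$ on smooth surfaces. Chen and Li extended the compactness to conical angles below $2\pi$ in \cite{CL1}, and recently to all angles in \cite{CL2}.

These works assume that the coefficients are at least $C^1$, once the conical factor is removed. Yet the problem makes sense for continuous data, and Troyanov's definition \cite{T} of a conical metric asks only for continuity. For the Liouville equation, quantization holds with continuous coefficients \cite{LS,BM}. It is therefore natural to ask whether the regularity hypothesis in \cite{CL1,CL2} can be dropped. We show that it cannot, and we replace it by optimal conditions.

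\subsection{Setting on conical singular surfaces}
Let $g_0$ be a smooth metric, with distance $d$ and Laplacian $\Delta$. Let $\DR\subset\Sigma$ be finite, with orders $\al_a\in(-1,\infty)\setminus\{0\}$, and put $\DR_+=\{a\in\DR:\al_a>0\}$. We take $g_1=hg_0$, where $h\prod_a d(\cdot,a)^{-2\al_a}$ is continuous and positive on $\Sigma$. The function $f$ is continuous and positive. Following \cite{DMMT}, for $p\in[1,2]$ and $\la>0$ we consider
\be\label{eq}-\Delta u+hu=p\la hfu^{p-1}e^{u^p},\qquad u>0,\quad u\in H^1(\Sigma),\ee
with the energy
\be\label{en}\frac{\la p^2}{2}\Big(\int_\Sigma hf(e^{u^p}-1)\,dv_{g_0}\Big)^{\frac{2-p}p}\Big(\int_\Sigma hfu^pe^{u^p}dv_{g_0}\Big)^{\frac{2p-2}p}.\ee
Let $\CR_{p,\beta}$ be the set of solutions of energy $\beta$, with $\la>0$ free. Then $\CR_{2,\beta}$ is the set of positive constrained critical points of $F_1$. The critical levels form the discrete set
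\[\OR=\Big\{4\pi k+4\pi\sum_{a\in\DR'}(1+\al_a):\ k\in\{0,1,2,\dots\},\ \DR'\subset\DR,\ k+|\DR'|>0\Big\}.\]
Let $u_n$ solve \eqref{eq} with parameters $p_n,\la_n$ and energy $\beta_n$. We call $(u_n)$ a \emph{blow-up sequence} if
\[p_n\to p_0,\qquad \beta_n\to\beta\in(0,\infty),\qquad \max_\Sigma u_n\to\infty.\]

\begin{theoremA}[\cite{DMMT,CL1,CL2}]
Suppose that $f$ is smooth, and that $h$ is smooth off $\DR$ and equals $|x|^{2\al_a}$ times a positive $C^1$ function in an isothermal coordinate at each $a\in\DR$. Then every blow-up sequence has $\la_n\to0$ and $\beta\in\OR$. If $p_0>1$, then $\beta_n>\beta$ for large $n$.
\end{theoremA}

To measure regularity we fix a \emph{model metric} $h_*g_0$. By this we mean that $h_*$ is positive and locally Lipschitz off $\DR$, and that in an isothermal coordinate at each $a\in\DR$,
\[h_*g_0=|x|^{2\al_a}e^{\phi}|dx|^2,\qquad |\nabla\phi|\le C|x|^{\delta-1}\quad\text{for some }\delta>0.\]
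The metrics in Theorem A are model metrics. So are conical metrics of bounded curvature, which in general violate the $C^1$ hypothesis when $\al_a<-\frac12$. Put
\[K=fh/h_*,\qquad \om_U(r)=\sup\{|K(x)-K(y)|:x,y\in U,\ d(x,y)\le r\},\qquad \om=\om_\Sigma.\]
If $g_1$ is a model metric, we may take $K=f$. We use two families of conditions, as $r\to0$:
\[(H_s)\quad \om(r)=o(|\log r|^{-s});\qquad\qquad (L_s)\text{ on }U\quad \om_U(r)\le r\exp\big(o(|\log r|^s)\big).\]
Every H\"older function satisfies all the $(H_s)$. Every log-Lipschitz function satisfies $(L_{1/2})$. Condition $(L_1)$ means H\"older continuity with every exponent below $1$.

\subsection{Main results}
We say that $K$ is \emph{admissible for $p_0$} in the following cases:
\begin{itemize}
\item $p_0=2$, $(H_{1/2})$ holds, and $(L_{1/2})$ holds in a neighbourhood of $\DR_+$;
\item $1<p_0<2$ and $(L_1)$ holds on $\Sigma$;
\item $p_0=1$ and $(L_1)$ holds in a neighbourhood of $\DR_+$.
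\end{itemize}

\begin{theorem}\label{thm0}
Let $(u_n)$ be a blow-up sequence and let $K$ be admissible for $p_0$. Then $\beta\in\OR$. Moreover:
\begin{itemize}
\item[(1)] if $p_0>1$, then $u_n\to0$ in $L^q(\Sigma)$ for all $q<\infty$;
\item[(2)] if $p_0>1$ and $(H_2)$ holds, then $\beta_n>\beta$ for large $n$;
\item[(3)] if $p_0<2$, or if $\DR_+=\emptyset$ and $\om(r)=O(|\log r|^{-1})$, then $\la_n\to0$.
\end{itemize}
The function $f$ may depend on $n$, provided that it stays between two positive constants, and that $\om(r)\to0$ and the conditions on $\om_U$ hold uniformly in $n$.
\end{theorem}

\begin{theorem}\label{thm1}
Let $p\in[1,2]$ and let $K$ be admissible for $p$. Then $\CR_{p,\beta}$ is compact in $C^0(\Sigma)$ for $\beta\notin\OR$. If $p>1$ and $(H_2)$ holds, it is compact for every $\beta>0$.
\end{theorem}

For $p>1$ none of these regularity conditions can be relaxed from $o$ to $O$, on any surface. Let $|\Sigma|$ denote the area of $g_1$.

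\begin{theorem}\label{thm2}
Let $g_1$ be any model metric and $K=f$. In each of the following cases there is a positive continuous $f$, with the stated regularity, such that $\CR_{p,\beta}$ is unbounded in $C^0(\Sigma)$.
\begin{itemize}
\item[(1)] $p=2$, $\beta=4\pi$, and $\om(r)=O(|\log r|^{-2})$.
\item[(2)] $p=2$, $\beta=4\pi+s_0^2|\Sigma|$, and $\om(r)=O(|\log r|^{-1/2})$. Here $s_0>0$ is any number such that $2s_0^2$ is not an eigenvalue of $-\Delta_{g_1}$.
\item[(3)] $p=2$, $\DR_+\ne\emptyset$, $\beta$ is as in (2), and $\om(r)\le r\exp(O(|\log r|^{1/2}))$.
\item[(4)] $1<p<2$ and $\vartheta\in(0,1)$ are given, $\beta>12\pi$ is close enough to $12\pi$, and $f\in C^{0,\vartheta}(\Sigma)$.
\end{itemize}
In (1), (2) and (4), $f=1$ near $\DR$. In (2) and (3), the blow-up sequence is bounded below by $s_0/2$.
\end{theorem}

Cases (2)--(4) give blow-up at levels outside $\OR$. They also reveal a difference between small and large angles that is invisible for $C^1$ data. If all angles are below $2\pi$, any H\"older weight gives compactness of $\CR_{2,\beta}$ for all $\beta$. If one angle exceeds $2\pi$, a weight that is H\"older with every exponent below $1$ may destroy it.

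\begin{corollary}\label{cor}
If $g_1$ is smooth and $f$ satisfies $(H_2)$, then $\CR_{2,\beta}\neq\emptyset$ for every $\beta>0$.
\end{corollary}

\begin{remark}
Theorems \ref{thm0} and \ref{thm1} contain the main theorems of \cite{CL1}. They also contain Theorem A, except that we do not assert $\la_n\to0$ when $p_0=2$ and $\DR_+\neq\emptyset$. We claim no optimality for $p_0=1$.
\end{remark}

We now describe the method. The proofs in \cite{DMMT,CL1,CL2} compare each bubble with a radial solution and derive a balancing condition that keeps bubbles apart. With rough weights bubbles do cluster, as in case (4). We instead prove a one-sided bound for the flux of $u_n$ around each bubble, valid up to the nearest higher bubble, and show that it excludes energy in the necks. Away from $\DR_+$ the bound comes from the isoperimetric inequality. This use of it goes back to the $\sup+\inf$ inequalities of Shafrir \cite{S} and C.-C. Chen and Lin \cite{ChL}; the latter also involves a logarithmic modulus. Near $\DR_+$ we use a local Pohozaev identity, as in \cite{CL1,CL2}. The idea of deducing $\beta_n>\beta$ from a Pohozaev identity and a strict Jensen inequality is found in \cite{CL2}.

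The examples are built by prescribing the solution near each bubble and solving for the weight. Related effects were produced by perturbing the \emph{nonlinearity} in \cite{MaM} (energy below $4\pi$) and \cite{MT} (nonzero weak limit). Here the nonlinearity is unchanged.

\medskip\noindent\textbf{Notations.} We usually omit the index $n$ and pass to subsequences freely. Positive constants independent of $n$ are denoted by $c,C$. We write $X\asymp Y$ for $cY\le X\le CY$, and $X\ll Y$ for $X=o(Y)$. To a height $\ga\ge1$ we associate
\[\ka=p\ga^{p-1},\qquad \La=\ga^{p-1}+(2-p)\ga^p,\qquad\text{so that}\quad \ga^{p/2}\le\La\le2\ga^p.\]
The numbers $\ka_i,\La_i$ correspond to $\ga_i$.

\section{Preliminaries}
Up to the end of Section \ref{sec6}, the hypotheses of Theorem \ref{thm0} are in force. Put
\[W=hf,\quad F(t)=\la e^{t^p},\quad \rho=WF'(u),\quad w=u^p,\]
\[\ER(t)=\la p^2t^{2p-2}e^{t^p},\qquad Q=W\ER(u).\]
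Thus $-\Delta u+hu=\rho$. By Trudinger's inequality and elliptic theory, $u\in W^{2,q}$ for some $q>1$.

\subsection{Bounds and averages}
Integrating \eqref{eq} and using $pt^{p-1}e^{t^p}\ge t$ gives $\la\min f\le1$. H\"older's inequality and \eqref{en} give $\la\int Wu^{2p-2}(e^w-1)\le2\beta_n$. Treating $\{u\le1\}$ separately, we obtain
\be\label{bd}\la\le C,\qquad \int_\Sigma\big(Q+\rho+WF(u)\big)\le C.\ee
Since $h\in L^q$ for some $q>1$, the Green function of $-\Delta+h$ satisfies
\be\label{G}G(x,y)=-\tfrac1{2\pi}\log d(x,y)+O(1),\qquad G\ge c.\ee
Hence $u\ge c\int\rho$, and $\|u\|_{L^q}\le C_q\int\rho\le C_q$ for all $q<\infty$.

A \emph{chart} is an isothermal coordinate with values in $B_1$ that contains no point of $\DR$ other than possibly its centre. We let $\al$ be the order of the centre, with $\al=0$ at a regular point. We absorb the conformal factor of $g_0$ into $h$ and $W$, so that $W=Ke^\phi|x|^{2\al}$ and balls and integrals are Euclidean. For $x\in B_{1/2}$ and $r\le\frac14$,
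\[\AR(x,r):=\int_{B_r(x)}W\asymp r^2(|x|+r)^{2\al}.\]
After decreasing $\delta$, H\"older's inequality and the $L^q$ bounds on $u$ give
\be\label{lin}\int_{B_r(x)}hu\log\frac r{|x-y|}\,dy\le Cr^\delta,\ee
\be\label{grad}\nabla u(x)=-\frac1{2\pi}\int_{B_1}\frac{x-y}{|x-y|^2}\rho(y)\,dy+O(|x|^{\delta-1}).\ee
A bar denotes the mean over a circle: $\bar u(x,r)$ is the mean of $u$ over $\partial B_r(x)$.

\begin{lemma}\label{av}
For $x,x'\in B_{1/2}$ and $r,r'\le\frac14$,
\be\label{av1}\bar u(x,r)^p\le C\log\frac1r,\qquad|\bar u(x,r)^p-\bar u(x',r')^p|\le C\log\frac{|x-x'|+r+r'}{\min\{r,r'\}},\ee
\be\label{av2}\inf_{B_r(x)}w\ge\bar u(x,r)^p-C,\qquad w(x)\le\bar u(x,r)^p+C+\int_{B_r(x)}Q\log\frac r{|x-y|}\,dy.\ee
\end{lemma}
\begin{proof}
We have $-\Delta w=Q-phw-p(p-1)u^{p-2}|\nabla u|^2\le Q$. Since $\int_\Sigma\Delta w=0$, it follows that $\|\Delta w\|_{L^1}\le C$. So in the chart $w$ is the logarithmic potential of a measure of bounded mass, plus a locally bounded harmonic function.

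The mean of $\log|\cdot-y|$ on $\partial B_r(x)$ is $\log\max\{r,|x-y|\}$, and the mean deviation from this value is bounded. Hence \eqref{av1} holds with $\bar w$ in place of $\bar u^p$, and $|w-\bar w|$ has bounded mean on the circle. Jensen's inequality and $t^{1/p}\ge1-|t-1|$, applied to $t=w/\bar w$, give $\bar w-C\le\bar u^p\le\bar w$. This proves \eqref{av1}.

The upper bound in \eqref{av2} follows from $-\Delta w\le Q$. By \eqref{lin}, $u(y)\ge\bar u(y,r)-Cr^\delta$, and with \eqref{av1} this gives the lower bound.
\end{proof}

\subsection{A local Pohozaev identity}
Let $B_{4r}(z)\subset B_{1/2}$. Suppose either that $z=0$, and put $b=1+\al$, or that $|z|\ge8r$, and put $b=1$. Given a height $\ga$, set
\[m=\ka\int_{B_r(z)}\rho,\qquad A=\ka^2\int_{B_r(z)}WF(u),\]
\[\Pi=\ka\int_{B_1\setminus B_r(z)}\frac{r\rho(y)}{|y-z|}\,dy+\ka^2\int_{B_{2r}(z)\setminus B_r(z)}WF(u)+\ka r^\delta.\]

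\begin{lemma}\label{poh}
Suppose that $w\le\ga^p+C$ on $B_{4r}(z)$ and $\Pi\le1$. Let $\tilde K$ be Lipschitz with $|K-\tilde K|\le\eta$ on $B_{2r}(z)$. Put $H=1+\AR(z,r)\ER(\ga)$ and
\[\Theta=r\|\nabla\tilde K\|_\infty+\eta H^{1/2}+r/|z|,\]
where the last term is omitted if $z=0$. Then
\[|m^2-8\pi bA|\le C(1+m+A)^2(\Pi+\Theta).\]
\end{lemma}
\begin{proof}
Let $X=\chi(|x-z|/r)(x-z)$, where the cut-off $\chi$ is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. By \eqref{grad} and symmetrization,
\[\int\rho X\cdot\nabla u=-\frac1{4\pi}\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\rho(x)\rho(y)+O\Big(r^\delta\int_{B_{2r}(z)}\rho\Big).\]
The kernel is $1$ on $B_r(z)\times B_r(z)$. It vanishes if $x,y\notin B_{2r}(z)$, and it is $O(r/|y-z|)$ if $x\in B_{2r}(z)$ and $y\notin B_r(z)$. Thus
\[\ka^2\int\rho X\cdot\nabla u=-\frac{m^2}{4\pi}+O((m+\Pi)\Pi).\]
Next let $\tilde W=W\tilde K/K$. Then $\operatorname{div}(\tilde WX)$ equals $W(2b+O(\Theta+r^\delta))$ on $B_r(z)$, and is $O((1+\Theta)W)$ elsewhere. Integration by parts gives
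\[\ka^2\int\tilde WF'(u)X\cdot\nabla u=-2bA+O((1+A)(\Pi+\Theta)).\]
The two left-hand sides differ by at most $C\eta\ka^2\int_{B_{2r}(z)}\rho|x-z||\nabla u|$. For $x\in B_{2r}(z)$ and $|y-x|\le\frac12|x-z|$, we have $\ka\rho(y)\le CH|x-z|^{-2}$. Splitting the integral in \eqref{grad} at $|y-x|=\frac12H^{-1/2}|x-z|$ gives $\ka|x-z||\nabla u(x)|\le CH^{1/2}(1+m)$. The lemma follows.
\end{proof}

We record two ways of making the errors small, when $\ga\to\infty$ and the balls tend to the centre of the chart.

First, suppose that $\al>0$ or $1<p_0<2$. Let $\tilde K$ be the mollification of $K$ at scale $e^{-4\ga^p}$. Admissibility gives $\eta\le Ce^{-2\ga^p}$ and $\|\nabla\tilde K\|_\infty\le e^{o(\La)}$. Since $H\le Ce^{2\ga^p}$,
\be\label{tame}\Theta\le re^{o(\La)}+Ce^{-\ga^p}+r/|z|.\ee

Second, suppose that $\ka\rho+\ka^2WF(u)$ has bounded integral over $B_{\ga^2s}(z)$ and that $\ka s^\delta\to0$. For fixed $J$, the sum of the values of $\Pi$ at $r=2^ks$, $2\le k\le J$, is at most $C+o(1)$, with $C$ independent of $J$. Hence
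\be\label{pig}\Pi\le C/J\quad\text{for some }r\in[4s,2^Js]\text{ and large }n.\ee

\section{Concentration phenomena}
The following selection is of the same kind as those in \cite{D,CL1}. Distances are weighted by area, so that a cone carrying no bubble needs no special treatment.

\begin{proposition}\label{bub}
There are $N\ge1$ convergent sequences of points $x_i$ and scales $\mu_i\to0$, with heights $\ga_i=u(x_i)$ satisfying $\ga_1\ge\dots\ge\ga_N\to\infty$, such that $u$ is locally bounded away from the limits of the $x_i$. In a chart centred at $\lim x_i$ the following hold.
\begin{itemize}
\item[(1)] $\AR(x_i,\mu_i)\ER(\ga_i)\asymp1$, $\log(1/\mu_i)\asymp\ga_i^p$, and $d(x_i,x_j)\gg\mu_i$ for $j\ne i$.
\item[(2)] $w(x_i+\mu_i\,\cdot)-\ga_i^p$ converges locally uniformly to a function that is not constant on $B_1$, and
\[\lim_{R\to\infty}\lim_{n\to\infty}\int_{B_{R\mu_i}(x_i)}Q=8\pi\theta_i.\]
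Here $\theta_i=1+\al$ if $\al\neq0$ and $|x_i|=O(\mu_i)$ (a \emph{singular} bubble), and $\theta_i=1$ otherwise (a \emph{non-singular} bubble).
\item[(3)] Let $\sigma(x)=\min_j(|x-x_j|+\mu_j)$, the minimum being over the bubbles in the chart. Then $w(x)\le\bar u(x,\sigma(x))^p+C$ on $B_{1/8}$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\mu(x)$ be the largest $r\le1$ such that $\ER(u(x))\int W\le1$, the integral being over the geodesic ball of centre $x$ and radius $r$. If $\inf\mu\ge c$, then $\rho\le CW$ and $u$ is bounded. So $\inf\mu\to0$.

Suppose that $k\ge0$ bubbles satisfying (1) and (2) have been chosen. Put $\sigma_0=1$ and $\sigma_k=\min_{j\le k}(d(\cdot,x_j)+\mu_j)$. If $\max(\sigma_k/\mu)\to\infty$, let $x$ attain the maximum and write $\mu=\mu(x)$, $\ga=u(x)$. Then $\mu\to0$ and $\ga\to\infty$.

As $\sigma_k$ is Lipschitz, $\mu(\cdot)\ge\mu/2$ on $B_{R\mu}(x)$ for each fixed $R$. On this ball we therefore have $\ER(u)\le C_R\ER(\ga)$, and so $w\le\ga^p+C_R$. Lemma \ref{av} now gives $\ga^p\le\bar u(x,\mu)^p+C\le C\log(1/\mu)$, and $w\ge\ga^p-C_R$ on $B_{R\mu}(x)$. The bound $\log(1/\mu)\le C\ga^p$ follows from $\la\le C$.

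The functions $\ka(u(x+\mu\,\cdot)-\ga)=w(x+\mu\,\cdot)-\ga^p+o(1)$ are thus locally bounded. The rescaled term $hu$ tends to $0$ in $L^q_{\rm loc}$ for some $q>1$. By elliptic theory and the continuity of $K$, they converge to a solution of
\[-\Delta V=c|y-y_0|^{2\theta-2}e^V\quad\text{in }\mathbb R^2,\]
with $\theta$ as in (2). Its mass is finite by \eqref{bd}, and so equals $8\pi\theta$ by \cite{WCL,PT}.

On $B_{R\mu_j}(x_j)$, $j\le k$, the ratio $\sigma_k/\mu(\cdot)$ is bounded by (2). Hence $d(x,x_j)\gg\mu_j$, and then also $d(x,x_j)\gg\mu$. We have found a new bubble, and by \eqref{bd} the process stops.

When it stops, $\mu(\cdot)\ge c\sigma_N$. Thus $Q\le CW/\AR(x,\sigma(x))$ on $B_{\sigma(x)/2}(x)$, and Lemma \ref{av} gives (3). The local boundedness follows in the same way. Finally we order the bubbles by height.
\end{proof}

By (1), each cone carries at most one singular bubble. Therefore
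\be\label{inO}4\pi\sum_i\theta_i\in\OR.\ee
We fix disjoint charts at the limit points. We also fix a small $r_0$ such that $G(x,y)\ge\frac1{2\pi}\log(r_0/|x-y|)$ in them. When two bubbles are compared in a chart, both are understood to lie in it.

\section{Blow-up analysis of single bubbles}
Fix a bubble $i$ and let $d_i=\max\{|x_i|,\mu_i\}$. Put $b_i(r)=1$ for $r<d_i$ and $b_i(r)=1+\al$ for $r\ge d_i$. Define
\[\bar u_i(r)=\bar u(x_i,r),\qquad m_i(r)=\ka_i\int_{B_r(x_i)}\rho,\]
and, for $\mu_i\le r\le r_0$,
\[\tau_i(r)=2\int_{\mu_i}^rb_i\,\frac{ds}s,\qquad y_i=\tau_i+\bar u_i^p-\ga_i^p,\qquad E_i(r)=\frac1{2\pi}\int_{\mu_i}^r(8\pi b_i-m_i)_+\frac{ds}s.\]
The quantity $E_i$ is the accumulated deficit of the flux. We have $\tau_i(r)\asymp\log(r/\mu_i)$, and
\be\label{ty}e^{\tau_i(r)}\asymp\AR(x_i,r)\ER(\ga_i),\qquad e^{y_i(r)}\asymp\la\ka_i^2\AR(x_i,r)e^{\bar u_i(r)^p}.\ee
Integrating the equation and using \eqref{lin} gives
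\be\label{flux}\ka_i(\ga_i-\bar u_i(r))\ge2\tau_i(r)-E_i(r)-C\ka_ir^\delta.\ee
On a set $S=\{|x-x_i|\le Cr,\ \sigma(x)\ge cr\}$, Proposition \ref{bub}(3) and \eqref{av1} give
\be\label{neck}w\le\bar u_i(r)^p+C\ \text{ on }S,\qquad\ka_i^2\int_SWF(u)\le Ce^{y_i(r)}.\ee
They also give $w(x)\le\ga_j^p+C$ if $j$ attains the minimum in $\sigma(x)$. Let
\[R_i=\min\{r_0,\ \tfrac14|x_i-x_j|:j<i\}.\]
On $B_{R_i}(x_i)$ that minimum is attained by some $j\ge i$, so
\be\label{top}w\le\ga_i^p+C,\qquad\rho\le(1+C\ga_i^{-p})\ka_iWF(u)\qquad\text{on }B_{R_i}(x_i).\ee
Finally let $\hat r_i=\mu_ie^{\ep_0\ga_i^p}$. By Lemma \ref{av} we may fix $\ep_0>0$ so small that $\hat r_i\le e^{-c\ga_i^p}$ and
\be\label{core}u\ge\tfrac9{10}\ga_i,\qquad\ka_i\rho+\ka_i^2WF(u)\le CQ\qquad\text{on }B_{\ga_i^3\hat r_i}(x_i).\ee
In the proofs of this section we write $\ga,\ka,\La$ for $\ga_i,\ka_i,\La_i$.

\subsection{Decay in the necks}
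\begin{lemma}\label{inner}
For $\mu_i\le r\le\min\{R_i,\hat r_i\}$ we have $y_i(r)\le-\frac34\tau_i(r)+C$.
\end{lemma}
\begin{proof}
Let $\ep>0$. We claim that, in this range, $m_i\ge8\pi b_i-\ep$ outside a set of bounded logarithmic length. By Proposition \ref{bub}(2), $m_i(s)\ge8\pi\theta_i-\ep$ for $s\ge C_\ep\mu_i$. This proves the claim unless the bubble is non-singular, $\al>0$, $d_i\le\hat r_i$ and $d_i\ll R_i$.

In that case apply Lemma \ref{poh} with $z=0$. By \eqref{core} we may use \eqref{pig} with $s=d_i$, and $m\asymp1$, $A\le C$. By \eqref{tame}, $\Theta\to0$. Thus $m^2\ge8\pi(1+\al)A-C/J-o(1)$. By \eqref{top}, $m\le(1+o(1))A$, so $m\ge8\pi(1+\al)-C/J-o(1)$. Since $m_i(2^{J+1}d_i)\ge m$, the claim follows for $J$ large.

Taking $\ep$ small, we get $E_i\le\frac1{20}\tau_i+C$. By \eqref{core} and \eqref{flux},
\[\ga^p-\bar u_i^p\ge\tfrac9{10}\cdot\tfrac{39}{20}\tau_i-C\ge\tfrac74\tau_i-C.\qedhere\]
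\end{proof}

\begin{lemma}\label{outer}
There is $C_0$ with the following property. If $\hat r_i\le r\le R_i$ and $E_i(r)=o(\La_i)$, then $\bar u_i(r)\le C_0$ or $y_i(r)\le-c\La_i$.
\end{lemma}
\begin{proof}
Put $t=\bar u_i(r)/\ga$. By \eqref{flux}, $2\tau_i\le p\ga^p(1-t)+o(\La)+C\ka$. Since $\tau_i\ge c\ga^p$, we get $1-t\ge c$. Convexity in $p$ gives $t^p\le(2-p)t+(p-1)t^2$, that is,
\be\label{conv}1-t^p\ge(1-t)(1+(p-1)t).\ee
Hence $\frac p2(1-t)+t^p-1\le-\frac14(1-t)(2-p+t)$, and
\[y_i(r)\le-c\big((2-p)\ga^p+\ga^{p-1}\bar u_i(r)\big)+o(\La)+C\ga^{p-1}.\]
This is at most $-c\La$ when $\bar u_i(r)$ exceeds a large constant.
\end{proof}

\subsection{The isoperimetric estimate}
Let $r_i$ be the minimum of $r_0$, of the distances $|x_i-x_j|$ for $j\ne i$, and also of $|x_i|$ if the bubble is non-singular and $\al\ne0$. Then $r_i\gg\mu_i$. Put $s_i=\min\{c_0r_i,\hat r_i\}$. The constant $c_0\le\frac14$ is so small that the complex power $x^{1+\al}$ is injective on every disk $B_{c_0|z|}(z)$.

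\begin{lemma}\label{iso}
Let $\theta_i\le1$ and $C\mu_i\le r\le s_i$, and put $\ep(r)=\om(r)+r^\delta+e^{y_i(r)}$. There is an open set $\Omega$ with $B_{\mu_i}(x_i)\subset\Omega\subset B_r(x_i)$ such that
\be\label{iso1}\Big(\int_\Omega\rho\Big)^2\ge8\pi\theta_i(1-C\ep(r))\int_\Omega WF(u).\ee
Consequently $m_i(r)\ge8\pi\theta_i-C\ep(r)-C\ga_i^{-p}$.
\end{lemma}
\begin{proof}
Let $t_0=\max_{\partial B_r(x_i)}u$, $\Omega_t=\{x\in B_r(x_i):u>t\}$ and $\Omega=\Omega_{t_0}$. By \eqref{neck} and Lemma \ref{inner}, $t_0^p\le\ga^p-\tau_i(r)+C$. So $\Omega\supset B_{\mu_i}(x_i)$, and $\ka^2\int_\Omega WF(u)\ge c$. Moreover $\ka^2F(t_0)\AR(x_i,r)\le Ce^{y_i(r)}$.

On $B_r(x_i)$ the metric $|x|^{2\al}|dx|^2$ is that of a planar domain if the bubble is non-singular. If it is singular, it is part of a flat cone of angle $2\pi\theta_i<2\pi$. In both cases it satisfies the isoperimetric inequality $\text{length}^2\ge4\pi\theta_i\,\text{area}$, see \cite{H}. The metric $W|dx|^2$ therefore satisfies it with the constant $4\pi\theta'$, where $\theta'=\theta_i(1-C\om(r)-Cr^\delta)$.

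We use the level set argument of \cite{Ta}. For $t>t_0$ put $V(t)=\int_{\Omega_t}W$ and $M(t)=\int_{\Omega_t}\rho$. Testing $-\Delta u\le\rho$ with truncations of $u$ gives $-\frac d{dt}\int_{\Omega_t}|\nabla u|^2\le M$. The coarea formula and the Cauchy--Schwarz inequality then give $4\pi\theta'V\le-V'M$ for a.e.\ $t$. Since $M'=F'V'$, we get $8\pi\theta'F'V\le-(M^2)'$. As $M$ is nonincreasing,
\[M(t_0)^2\ge8\pi\theta'\int_\Omega W\big(F(u)-F(t_0)\big).\]
This proves \eqref{iso1}. The last assertion follows from \eqref{top}.
\end{proof}

\subsection{The deficit}
\begin{proposition}\label{def}
We have $E_i(R_i)=o(\La_i)$. If $\al\le0$, then $E_i(R_i)\le C+C\ga_i^p\om(\hat r_i)$.
\end{proposition}
\begin{proof}
\emph{Step 1.} We show that $E_i(r)\le C+C\ga^p\om(\hat r_i)$ for $r\le R_i$, provided that $\al\le0$ or $r\le d_i$. For a singular bubble with $\al>0$ this is trivial, because $d_i=O(\mu_i)$. In the other cases $b_i(s)\le\theta_i\le1$ for $C\mu_i\le s\le r$.

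Lemmas \ref{inner} and \ref{iso} give the bound up to the radius $s_i$. If $s_i=\hat r_i$, then $m_i(s_i)\ge8\pi\theta_i-C\om(\hat r_i)-C\ga^{-p}$. We conclude because $m_i$ is nondecreasing and $\log(1/\mu_i)\le C\ga^p$.

If $s_i=c_0r_i$, we claim that $m_i(s)\ge8\pi b_i(s)$ for $2r_i\le s\le r$, which suffices. Indeed, if $r_i=|x_i-x_j|$, then $j>i$ because $s\le R_i$. As $\ka_j\le\ka_i$, the bubble $j$ raises the flux to $m_i(s)\ge8\pi\theta_i+c$. Otherwise $r_i=|x_i|$, $\theta_i=1$ and $\al<0$, so that $m_i(s)\ge8\pi-o(1)>8\pi b_i(s)$.

Note that $\ga^p\om(\hat r_i)=o(\La)$. For $p_0=2$ this follows from $(H_{1/2})$ and $\La\ge\ga^{p/2}$. For $p_0<2$ it follows from continuity.

\emph{Step 2.} Let $\al>0$. By Step 1, $E_i(s)\le o(\La)+C\log(s/d_i)$ for $d_i\le s\le R_i$. So we may assume that $\log(R_i/d_i)\ge c\La$.

Put $T=(\log\ga)^2=o(\La)$. There is $r\in[d_ie^{T},d_ie^{CT}]$ such that no $x_j$ lies in $\{re^{-T}<|x|<re^{2T}\}$. We claim that $y_i(s)\le-cT$ for $r\le s\le re^T$. If $s\le\hat r_i$, this is Lemma \ref{inner}. Otherwise Lemma \ref{outer} applies; in its first alternative, \eqref{ty} gives $e^{y_i(s)}\le C\ka^2s^2\le e^{-c\La}$.

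Apply Lemma \ref{poh} on $B_r(0)$. By \eqref{neck}, \eqref{top} and \eqref{bd}, $\Pi\le e^{-cT}$. By \eqref{tame}, $\Theta\le e^{-c\La}$. Also $c\le m\le(1+C\ga^{-p})A$ and $A\le C\ga^2$. It follows that
\[m_i(2r)\ge m\ge8\pi(1+\al)-C\ga^{-p}.\]
Hence $E_i(R_i)\le E_i(2r)+C=o(\La)$.
\end{proof}

\section{Quantization}
\begin{lemma}\label{noneck}
For a large constant $C_1$, the set $\{u>C_1\}$ is covered by sets $S_i\subset B_{R_i}(x_i)$ such that
\[\lim_{R\to\infty}\limsup_{n\to\infty}\ \ka_i^2\int_{S_i\setminus B_{R\mu_i}(x_i)}WF(u)=0.\]
\end{lemma}
\begin{proof}
Let $S_i$ consist of the points $x$ with $u(x)>C_1$ for which $r=|x-x_i|+\mu_i$ satisfies $r\le\min\{R_i,6^N\sigma(x)\}$. If $u(x)>C_1$ and $C_1$ is large, then $6^N\sigma(x)<r_0$. Start with an index $i$ attaining $\sigma(x)$. If $r>R_i$, pass to an index $j<i$ with $|x_i-x_j|=4R_i$; this multiplies $r$ by at most $6$. After fewer than $N$ steps we find an $S_i$ containing $x$.

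Split $S_i$ dyadically in $r$. By \eqref{neck}, only radii with $\bar u_i(r)>C_0$ occur, if $C_1$ is large. By \eqref{neck}, Lemmas \ref{inner} and \ref{outer} and Proposition \ref{def}, the integral in the statement is at most $CR^{-c}+C\ga_i^pe^{-c\La_i}$.
\end{proof}

Write $\beta_n=I_0^{(2-p)/p}I_1^{(2p-2)/p}$, where $I_0=\frac{\la p^2}2\int W(e^w-1)$ and $I_1=\frac{\la p^2}2\int Wwe^w$. Lemma \ref{noneck}, \eqref{top} and Proposition \ref{bub}(2) give
\be\label{I}\begin{aligned}I_0&=\sum_i(4\pi\theta_i+o(1))\ga_i^{2-2p}+O(\la),\\ I_1&=\sum_i(4\pi\theta_i+o(1))\ga_i^{2-p}+O\Big(\la\int_{\{u\le C_1\}}Ww\Big),\end{aligned}\ee
as well as $\int\rho\le C/\ka_N+C\la$.

Put $L=\log(1/\la)$. By \eqref{ty},
\be\label{tau}\tau_i(r_0)=\ga_i^p+2\log\ka_i-L+O(1).\ee
Green's formula and the choice of $r_0$ give $\ka_1\ga_1\ge2\tau_1(r_0)-E_1(r_0)$. Since $\tau_N(r_0)\ge0$, we obtain
\be\label{L}\Big(1-\frac p2\Big)\ga_1^p+2\log\ka_1-\frac12E_1(r_0)-C\le L\le2\ga_N^p.\ee
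As $R_1=r_0$, Proposition \ref{def} now proves Theorem \ref{thm0}(3).

\begin{lemma}\label{weak}
If $p_0>1$, then $\int\rho\to0$.
\end{lemma}
\begin{proof}
This is clear if $\la\to0$. Suppose that $L=O(1)$ and fix $r\le r_0$. By \eqref{flux}, \eqref{tau} and Proposition \ref{def},
\[\ka_1\bar u_1(r)\le-(2-p)\ga_1^p+o(\La_1)+C_r+C\ka_1r^\delta.\]
Thus $\limsup\bar u_1(r)\le Cr^\delta$. Since $u\ge c\int\rho$ and $r$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{heights}
If $1<p_0<2$, then $\ga_N/\ga_1\to1$.
\end{lemma}
\begin{proof}
Write $\ga=\ga_N$ and $\ka=\ka_N$. By \eqref{L}, $\ga\asymp\ga_1$ and $\la\le e^{-c\ga^p}$. By Lemma \ref{noneck}, $\ka\rho+\ka^2WF(u)$ has bounded integral and concentrates on the bubbles. Since all heights are at least $\ga$, every set $B$ satisfies
\be\label{low}\ka^2\int_BWF(u)\le\ka\int_B\rho+o(1).\ee

Fix $\ep>0$, and let $\mu_N\le s\le e^{-\ep\ga^p}$ with $s\notin[d_Ne^{-\ep\ga^p},d_N]$. Take $z=x_N$ if $s<d_N$, and $z=0$ otherwise. Apply Lemma \ref{poh} with the height $\ga_1$, using \eqref{tame} and \eqref{pig}. We obtain a ball $B\supset B_s(x_N)$ with
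\[\Big(\ka\int_B\rho\Big)^2\le8\pi b_N(s)\ka^2\int_BWF(u)+\frac CJ+o(1).\]
By \eqref{low}, and since $J$ is arbitrary, $m_N(s)\le8\pi b_N(s)+o(1)$ uniformly for such $s$.

The remaining radii in $[\mu_N,r_0]$ have logarithmic length at most $2\ep\ga^p$, and $m_N\le C$ there. So \eqref{G} gives
\[\ka\ga\le\frac1{2\pi}\int_0^{r_0}m_N\frac{ds}s+C\le2\tau_N(r_0)+C\ep\ga^p.\]
By \eqref{tau}, $L\le(1-\frac p2+C\ep)\ga_N^p$. Comparison with \eqref{L} finishes the proof.
\end{proof}

\begin{proposition}\label{quant}
We have $\beta=4\pi\sum_i\theta_i$.
\end{proposition}
\begin{proof}
Suppose first that $(2-p)\log\ga_1\to0$. Then $p_0=2$ and $\ga_i^{2-p}\to1$. By \eqref{I} and Lemma \ref{weak}, $I_1\to4\pi\sum\theta_i$. Since $c\ga_1^{-2}\le I_0\le C$, we also have $I_0^{(2-p)/p}\to1$.

Suppose now that $(2-p)\log\ga_1\ge c$. Then $\La_1=(1+o(1))(2-p)\ga_1^p$, so \eqref{L} gives $L\ge c(2-p)\ga_1^p$. Hence $\la=o(\ga_1^{-2})$, and $t_i=\ga_i/\ga_1$ satisfies $c(2-p)\le t_i^p\le1$. By \eqref{I},
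\[\beta_n=4\pi\Big(\sum_i(\theta_i+o(1))t_i^{2-2p}\Big)^{\frac{2-p}p}\Big(\sum_i(\theta_i+o(1))t_i^{2-p}\Big)^{\frac{2p-2}p}.\]
If $p_0=2$, the first bracket with its exponent tends to $1$, and $t_i^{2-p}\to1$. If $p_0=1$, the second tends to $1$, and $t_i^{2-2p}\to1$. If $1<p_0<2$, then $t_i\to1$ by Lemma \ref{heights}.
\end{proof}

\section{Compactness for critical levels}\label{sec6}
In this section $p_0>1$ and $(H_2)$ holds, so that $\om(\hat r_i)=o(\ga_i^{-2p})$. Passing to a subsequence, we assume that each ratio considered is either bounded by a power of the relevant height or eventually exceeds every power.

\subsection{Groups of bubbles}
Call $j$ a \emph{leader} if $R_j/\mu_j$ exceeds every power of $\ga_j$. Its \emph{group} consists of the $k$ with $|x_k-x_j|\le\mu_j\ga_j^{O(1)}$.

\begin{lemma}\label{group}
\begin{itemize}
\item[(1)] Suppose that $\mu_i\le s\le\mu_i\ga_i^C$, $j\le i$, $|x_j-x_i|=O(s)$ and $s\le R_j$. Then $\tau_j(s)\le-\frac43y_i(s)+C=O(\log\ga_i)$.
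\item[(2)] The groups partition the bubbles. For each $C$, the disks $B_{\mu_j\ga_j^C}(x_j)$ of distinct leaders are disjoint.
\item[(3)] On such a disk $u=(1+o(1))\ga_j$. The measures $\ka_j\rho$ and $\ka_j^2WF(u)$ concentrate there on the bubbles $k$ of the group, with masses $8\pi\theta_k+o(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{av} and \eqref{ty}, $\bar u_j(s)\to\infty$ and $y_j(s)\ge y_i(s)-C\ge-C\log\ga_i$. Since $\La_j\ge\ga_i^{1/2}$, Lemma \ref{outer} forces $s\le\hat r_j$. Now apply Lemma \ref{inner}.

(2) Suppose that $|x_k-x_j|\le\min\{R_j,\mu_j\ga_j^C\}$. Then $\ga_k\le\ga_j$, and Lemma \ref{av} gives $\ga_k^p=\ga_j^p+O(\log\ga_j)$. By Proposition \ref{bub}(1),
\be\label{same}\log(\mu_k/\mu_j)=O(\log\ga_j).\ee
Given $i$, let $j$ be the least index with $|x_j-x_i|\le\mu_i\ga_i^{O(1)}$. Then $R_j/\mu_i$ exceeds every power of $\ga_i$. By (1), $|x_i-x_j|\le\mu_j\ga_j^{O(1)}$. So \eqref{same} holds for $k=i$, and $j$ is a leader whose group contains $i$. By \eqref{same}, no other member of this group is a leader. The disjointness follows.

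(3) This follows from \eqref{top}, Lemma \ref{av} and Lemma \ref{noneck}.
\end{proof}

\begin{lemma}\label{sharp}
The bubbles can be partitioned into sets $\mathcal G$, with pairwise disjoint regions $\Omega_{\mathcal G}$, having the following property. For some $i\in\mathcal G$, the region contains $B_{\mu_i}(x_i)$, we have $\frac12\ga_i^p\le w\le2\ga_i^p$ on it, and
\be\label{sh}\Big(\int_{\Omega_{\mathcal G}}\rho\Big)^2\ge8\pi\big(1-o(\ga_i^{-2p})\big)\sum_{k\in\mathcal G}\theta_k\int_{\Omega_{\mathcal G}}WF(u).\ee
\end{lemma}
\begin{proof}
\emph{Charts with $\al>0$.} Let $\mathcal G$ be the group of a leader $j$, and $\ga=\ga_j$. Take $z=0$ if $|x_j|\le\mu_j\ga^{O(1)}$, and $z=x_j$ otherwise. Let $r=\mu_j\ga^{C_2}$ with $C_2$ large. There are no bubbles in $\{r/2\le|x-z|\le2r\ga^{10}\}$. So Lemma \ref{inner}, \eqref{neck} and \eqref{tame} give $\Pi+\Theta\le C\ga^{-9}$.

By Lemma \ref{group}(3), both $m$ and $A$ tend to $8\pi\sum_{\mathcal G}\theta_k$. Lemma \ref{poh} gives $m^2=8\pi bA+O(\ga^{-9})$. Hence $b=\sum_{\mathcal G}\theta_k$, and \eqref{sh} holds for $\Omega_{\mathcal G}=B_r(z)$.

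\emph{Charts with $\al\le0$.} Here we take singletons $\mathcal G=\{i\}$, with the regions of Lemma \ref{iso} for $r=s_i$. They are disjoint, and it suffices to show that $e^{y_i(s_i)}=o(\ga_i^{-2p})$.

Suppose instead that $y_i(s_i)\ge-2p\log\ga_i-C$. By Lemma \ref{inner}, $s_i=c_0r_i\le\mu_i\ga_i^C$. Let $J$ be the set of bubbles at distance $O(s_i)$ from $x_i$, and let $j=\min J$. These bubbles belong to one group, and $R_j\gg s_i$. By Lemma \ref{group}(1), $e^{\tau_j(s_i)}\le C\ga_j^{8p/3}$.

Take $z=0$ if $|x_i|=O(s_i)$, and $z=x_i$ otherwise. Let $r$ be a large fixed multiple of $s_i$. Apply Lemma \ref{poh} with the height $\ga_j$ and a constant $\tilde K$. Then
\[\Theta\le C\om(\hat r_i)\ga_j^{4p/3}+o(1)\to0.\]
By Lemma \ref{group}(3), $\Pi\to0$ and both $m$ and $A$ tend to $8\pi\sum_J\theta_k$. Thus $\sum_J\theta_k=b\le1$.

If $J\neq\{i\}$, then $J$ contains a non-singular bubble and another bubble, so the sum exceeds $1$. If $J=\{i\}$, then $r_i=|x_i|$, $\theta_i=1$, $\al<0$ and $z=0$, so $b<1$. Both cases are contradictory.
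\end{proof}

\subsection{The energy gain}
\begin{proposition}\label{above}
We have $\beta_n>\beta$ for large $n$.
\end{proposition}
\begin{proof}
Let $\beta_n(\Omega)$ denote \eqref{en} with the integrals taken over $\Omega$. By H\"older's inequality, $\beta_n\ge\sum_{\mathcal G}\beta_n(\Omega_{\mathcal G})$. Fix $\Omega=\Omega_{\mathcal G}$ and write $\ga=\ga_i$. Let $\langle\cdot\rangle$ be the mean over $\Omega$ with respect to $WF(u)$, and let $q=1-1/p$. Then
\[\beta_n(\Omega)=\frac{(\int_\Omega\rho)^2}{2\int_\Omega WF(u)}\Big(\frac{\langle w\rangle^q}{\langle w^q\rangle}\Big)^2\big(1+O(e^{-\ga^p/2})\big).\]
We have $\ka^2\int_\Omega WF(u)\le C\int Q\le C$. So Proposition \ref{bub}(2) shows that the variance of $w$ is at least $c$. Since $c\le q\le\frac12$ and $w\asymp\ga^p$, strict concavity gives $\langle w\rangle^q\ge(1+c\ga^{-2p})\langle w^q\rangle$. With \eqref{sh} we get $\beta_n(\Omega)>4\pi\sum_{\mathcal G}\theta_k$. Now sum over $\mathcal G$ and use Proposition \ref{quant}.
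\end{proof}

\section{Counterexamples}\label{sec7}
We prove Theorem \ref{thm2}, treating its four cases together. We construct $f$ and all the solutions $u_n$ at once, as a fixed point. The notations $F,G,\ka$ are kept.

\subsection{The ansatz}
The $n$-th solution depends on a large number $\ga=\ga^{(n)}$, on a few real parameters and on a function $v\in C^0(\Sigma)$. The parameters determine $\la$, a number $\ep\ge0$, and centres $\xi_i$ with heights $\ga_i$. In cases (1)--(3) there is one centre $\xi$, of height $\ga$.
\begin{itemize}
\item[(1)] $\la=t\ga^{-2}$. The parameters are $t\in[1/C_1,C_1]$ and $\ep\in[0,C_2\ga^{-4}]$.
\item[(2)] $\la=\frac12e^{-s^2}$. The parameters are $s\in[s_0-\eta_1,s_0+\eta_1]$ and $\ep\in[0,C_1/\ga]$.
\item[(3)] $\la$ and $s$ are as in (2), $\ep=0$, and $\xi=(e^{-D},0)$ in a chart at a cone of order $\al>0$. The second parameter is $D\in[\ga/C_1,C_1\ga]$.
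\item[(4)] $\la=e^{-(1-p/2)\ga^p}$ and $\ep=0$. There are three centres, with $\xi_3=\xi_2+(e^{-\nu\ga^p},0)$, and
\[\ga_1^p=(1+t_1)\ga^p,\qquad\ga_i^p=\Big(1-\frac{4\nu}{2-p}+t_i\Big)\ga^p\quad(i=2,3).\]
The parameters are $|t_i|\le\ga^{-1/2}$ and $\nu\in[\nu_-,\nu_+]$, where $0<\nu_-<\nu_+=\eta_0(1-\vartheta)/2$.
\end{itemize}
We require $0\le v\le1/\ga$ in cases (1) and (4), and $|v-s|\le\eta_2$ in cases (2) and (3). The constants $\eta_0$ and $\eta_1\gg\eta_2\gg\eta_3$ are small, $C_1$ and then $C_2$ are large, and the $\ga^{(n)}$ are chosen last.

The centres not yet specified are fixed in advance. As $n$ varies they run through sequences of distinct points converging to, and different from, regular points of $\Sigma$. In case (4) the limits of $\xi_1$ and $\xi_2$ differ. Put $R=e^{-\eta_0\ga^p}$. If $\ga^{(n)}$ grows fast enough, the disks $B_R(\xi_i)$ belonging to different $n$ or $i$ are disjoint for all values of the parameters.

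Let $\BR_i$ be the bubble of Lemma \ref{rad} centred at $\xi_i$, with height $\ga_i$ and $\ell=\la h(\xi_i)$. Let $\mu_i$ and $M_i$ be its scale and mass. Then
\be\label{mu}2\log(1/\mu_i)=\ga_i^p+\log\big(\la h(\xi_i)\ka_i^2/8\big).\ee
In every case $\log(1/\mu_i)$ equals $\frac p4\ga_i^p+o(\ga^p)$, or $\frac p4\ga_i^p-\nu\ga^p+o(\ga^p)$. So the lemma applies on $B_R(\xi_i)$. With $\zeta$ as in the Appendix, put $\chi_i=\zeta(|x-\xi_i|/R)$, $\chi=\sum\chi_i$ and
\[\rho_c=-\sum_i\chi_i\Delta\BR_i,\qquad U=\int G(\cdot,y)\rho_c(y),\qquad u=U+v,\qquad\bb_n=\frac{\rho_c}{hF'(u)}-\chi.\]
Let $\tilde\bb_n$ be $\bb_n$ truncated at $\pm\eta_32^{-n}$. Define $f=1+\sum_n\tilde\bb_n$ and $f^{(n)}=f-\tilde\bb_n$. We shall solve, for all $n$,
\begin{align}
-\Delta v+hv&=(1-\chi)hf^{(n)}F'(U+v),\label{E1}\\
u(\xi_i)&=\ga_i,\label{E2}\\
\text{the energy \eqref{en} of }u&=\beta.\label{E3}
\end{align}
If $\tilde\bb_n=\bb_n$, then \eqref{E1} says that $u$ solves \eqref{eq}.

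\subsection{The fixed point}
By \eqref{G} and \eqref{R1},
\be\label{U}U(x)=\sum_i\frac{M_i}{2\pi}\log\frac1{d(x,\xi_i)+\mu_i}+O(\ga^{1-p}).\ee
Thus $\|U\|_{L^q}\le C_q\ga^{1-p}$. Where $\chi\ne1$, we have $U\le C\eta_0\ga$, and hence
\[U^p\le C\eta_0^{p-1}\big(1+|\log\min_id(x,\xi_i)|\big).\]
For $\eta_0$ small, $e^{u^p}$ is therefore bounded on $\{\chi\neq1\}$ in $L^q(dv_{g_1})$, with $q$ as large as we need.

In cases (1) and (4), let $\mathcal T(v)$ be $G$ applied to the right-hand side of \eqref{E1}. Then $0\le\mathcal T(v)\le C\la\le1/\ga$.

In cases (2) and (3), $F'(s)=s$ and $F''(s)=1+2s^2$. In the unknown $\varphi=v-s$, equation \eqref{E1} reads
\[(-\Delta_{g_1}-2s^2)\varphi=(1-\chi)f^{(n)}F'(U+s+\varphi)-s-(1+2s^2)\varphi.\]
For a fixed large $q$, the right-hand side has norm at most $C(\eta_2^2+\eta_3)+o(1)$ in $L^q(dv_{g_1})$. For $\eta_1$ small, the operator on the left has a uniformly bounded compact inverse from $L^q(dv_{g_1})$ to $C^0$. Inverting it defines a map $\mathcal T$ that preserves $\{|\varphi|\le\eta_2\}$.

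Pair each real parameter with one scalar equation. The parameters $\ep$ in (1), $s$ in (2) and (3), and $\nu$ in (4) are paired with \eqref{E3}. The others are paired with \eqref{E2}. Let $\mathcal F$ be the residual of the equation paired with a parameter $\varsigma$, taken with a suitable sign. Map $\varsigma$ to the projection of $\varsigma-\mathcal F$ onto its interval.

Together with the maps $\mathcal T$, this defines a self-map of the product over $n$ of all the sets of unknowns. It is continuous for the product topology, since $\sum\tilde\bb_n$ converges uniformly. Its image is relatively compact. By the Schauder--Tychonoff theorem it has a fixed point, at which \eqref{E1} holds for all $n$.

At the fixed point, either $\mathcal F=0$, or $\varsigma$ is the left endpoint and $\mathcal F>0$, or $\varsigma$ is the right endpoint and $\mathcal F<0$. So the scalar equation holds once we show that its residual is negative at the left endpoint and positive at the right one, for the chosen sign.

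\subsection{Matching the heights}
By \eqref{mu}, \eqref{U} and \eqref{R2}, the residuals of \eqref{E2} in the four cases are
\begin{align*}
\ka(u(\xi)-\ga)&=2\log t+O(1),\\
\ga-u(\xi)&=(c_\zeta+o(1))\ep\ga-v(\xi)+o(1),\\
\ga-u(\xi)&=2\al D/\ga-v(\xi)+o(1),\\
\ka_i(u(\xi_i)-\ga_i)&=(2-p)\ga^pt_i+4\nu\ga^p\big((\ga_i/\ga_j)^{p-1}-1\big)+O(\log\ga).
\end{align*}
In the last line $\{i,j\}=\{2,3\}$, and the middle term is absent for $i=1$. In the first line the $O(1)$ is independent of $C_1,C_2$ for large $\ga$. In the second and third lines $s_0/2\le v\le2s_0$.

For $C_1$ large, the first three residuals have the required signs at the endpoints. In the last one, the middle term is zero or has the sign of $t_i$ when $t_i=\pm\ga^{-1/2}$. Thus \eqref{E2} holds in all cases.

\subsection{Regularity of the weight}
Put $d_*=1$ in cases (1) and (2), $d_*=e^{-D}$ in case (3), and $d_*=e^{-\nu\ga^p}$ in case (4). We claim that $|\nabla(u-\BR_i)|\le C/d_*$ on $B_R(\xi_i)$.

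Represent $\nabla u$ by the Newtonian kernel. In the chart $h$ is bounded, so $hu$ and the right-hand side of \eqref{E1} are bounded in $L^3$, and contribute $O(1)$. The other centres contribute $O(1/d_*)$. By radial symmetry, $-\chi_i\Delta\BR_i$ contributes $\nabla\BR_i$, up to $CR\sup|\Delta\BR_i|$, the supremum being over $\{R/2\le|x-\xi_i|\le R\}$. On this annulus, \eqref{R1}, \eqref{U} and \eqref{E2} give $\BR_i\le C\eta_0\ga$. Hence $|\Delta\BR_i|\le C\ga R^{-1/2}$ there, for $\eta_0$ small. The claim follows.

Now put
\[\Xi=\log\frac{h(\xi_i)F'(\BR_i)}{hF'(u)},\qquad\text{so that}\quad\bb_n=\ep\zeta(|x-\xi_i|/\mu_i)e^\Xi+\chi_i(e^\Xi-1)\ \text{ on }B_R(\xi_i).\]
By \eqref{E2}, $\Xi(\xi_i)=0$ and $|u-\BR_i|\le C|x-\xi_i|/d_*$. On $[1,2\ga]$ we have $|(\log F')'|\le C\ga$ and $|(\log F')''|\le C$. Also $|x-\xi_i||\nabla\BR_i|\le C$ and $|\nabla\log h|\le C/d_*$. Therefore $|\nabla\Xi|\le C\ga/d_*$, and $\bb_n$ has modulus of continuity at most
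\be\label{mod}C\ep\min\{1,r/\mu_i\}+C\ga d_*^{-1}\min\{r,R\}.\ee
This tends to $0$ uniformly as $\ga\to\infty$. So $\tilde\bb_n=\bb_n$ when $\ga^{(n)}$ is large, and every $u=u_n$ solves \eqref{eq}.

The supports of the $\bb_n$ are disjoint, so $\om$ is at most twice the supremum over $n$ of \eqref{mod}. Recall that $|\log\mu_i|\asymp|\log R|\asymp\ga^p$. In cases (1) and (2), the second term of \eqref{mod} is $O(r^{1/2})$, and the first is $O(|\log r|^{-2})$ and $O(|\log r|^{-1/2})$ respectively. In case (3), $\ga/d_*\le\exp(C|\log R|^{1/2})$, which gives $\om(r)\le Cr\exp(C|\log r|^{1/2})$. In case (4), $d_*\ge R^{(1-\vartheta)/2}$, which gives $\om(r)\le Cr^\vartheta$.

\subsection{Prescribing the energy}
For $p=2$ the energy is the integral of $u$ against the right-hand side of \eqref{eq}. The part $\int u\rho_c$ is given by \eqref{R3}, up to an exponentially small error.

In case (1), the remaining part lies between $0$ and $C\la\ga^{-2}\le CC_1\ga^{-4}$. So the energy exceeds $4\pi$ if $\ep=0$. It is below $4\pi$ if $\ep=C_2\ga^{-4}$ with $C_2$ large.

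In cases (2) and (3), the energy is $4\pi+s^2|\Sigma|+O(\eta_2)+o(1)$. This is below $\beta$ at $s=s_0-\eta_1$ and above $\beta$ at $s=s_0+\eta_1$.

In case (4), $\la$ is exponentially small. By \eqref{R1} and \eqref{R2}, the energy is $\beta_*(\nu)+o(1)$, where
\[\beta_*(\nu)=4\pi(1+2t^{2-2p})^{\frac{2-p}p}(1+2t^{2-p})^{\frac{2p-2}p},\qquad t^p=1-\frac{4\nu}{2-p}.\]
We have $\beta_*(0)=12\pi$, and $\beta_*(\nu_+)>12\pi$ by the strict H\"older inequality. Given $\beta\in(12\pi,\beta_*(\nu_+))$, we choose $\nu_-$ at the outset so that $\beta_*(\nu_-)<\beta$.

Thus \eqref{E3} holds in all cases. We have $u_n\in\CR_{p,\beta}$ and $\max u_n\ge\ga^{(n)}\to\infty$. In cases (2) and (3), $u_n\ge v\ge s_0/2$. Theorem \ref{thm2} is proved.\qed

\section{Complete proofs}
\begin{proof}[Proof of Theorem \ref{thm0}]
Proposition \ref{quant} and \eqref{inO} give $\beta\in\OR$. Assertion (1) follows from Lemma \ref{weak} and \eqref{G}. Assertion (2) is Proposition \ref{above}, and (3) was proved after \eqref{L}. Every subsequence has a further subsequence for which these conclusions hold, so they hold for the whole sequence. Only upper and lower bounds for $K$ and its moduli of continuity were used, so $f$ may depend on $n$.
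\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{thm0}, a sequence in $\CR_{p,\beta}$ is bounded in $C^0$, and its multipliers are bounded by \eqref{bd}. By elliptic theory, a subsequence converges uniformly to a nonnegative solution $u$, with some multiplier $\la\ge0$. Its energy is $\beta>0$, so $\la>0$ and $u\not\equiv0$. Green's formula gives $u>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Mollify $f$ to obtain smooth $f_n\to f$ that satisfy $(H_2)$ uniformly. By \cite{DMMT}, on a smooth surface with a smooth positive weight, $\CR_{2,\beta}$ is nonempty for every $\beta>0$. Take such a solution $u_n$ for each $f_n$. By Theorem \ref{thm0}(2) the sequence is bounded, and we pass to the limit as above.
\end{proof}

\appendix
\section{Standard bubbles}
Fix $p\in(1,2]$ and $c_1\in(0,1)$. Fix also a smooth nonincreasing function $\zeta$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Let $\ga\to\infty$, $0\le\ep\to0$ and $\ell>0$. Define $\mu$ by $\ell\mu^2\ka^2e^{\ga^p}=8$, and put $k=1+\ep\zeta(|x|/\mu)$. Let $\BR$ be the radial solution of
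\[-\Delta\BR=\ell kp\BR^{p-1}e^{\BR^p},\qquad\BR(0)=\ga.\]
For $\ep=0$, estimates of the following kind are in \cite{MM,MaM,DMMT}.

\begin{lemma}\label{rad}
Let $c_1\ga^p\le\log(R/\mu)\le(1-c_1)p\ga^p/4$ and $M=-\int_{B_R}\Delta\BR$. On $B_R$ we have $\BR\ge c\ga$ and
\be\label{R1}\ka|\Delta\BR|\le\frac{C\mu^{-2}}{(1+|x|/\mu)^{2+c}},\qquad\BR=\ga-\frac M{2\pi}\log\Big(1+\frac{|x|}\mu\Big)+O(1/\ka).\ee
There is a constant $c_\zeta>0$ such that
\be\label{R2}\ka M=8\pi\big(1-(c_\zeta+o(1))\ep+O(\ga^{-p})\big).\ee
If $p=2$, then
\be\label{R3}-\int_{B_R}\BR\Delta\BR-4\pi\big(1-(c_\zeta+o(1))\ep\big)\asymp\ga^{-4}.\ee
\end{lemma}
\begin{proof}
The functions $\ka(\BR(\mu\,\cdot)-\ga)$ converge locally uniformly to $-2\log(1+|y|^2)$, whose mass is $8\pi$. The flux is nondecreasing. So for each $\ep'>0$,
\[\ka(\ga-\BR)\ge(4-\ep')\log(1+r/\mu)-C.\]
As long as $\BR\ge c_1\ga/2$, inequality \eqref{conv} gives $\ga^p-\BR^p\ge(\frac12+c)\ka(\ga-\BR)$. For $\ep'$ small this proves the first estimate in \eqref{R1} in that range. Consequently $\ka$ times the flux is $8\pi+o(1)+O((\mu/r)^c)$ there, and $\BR\ge(c_1-o(1))\ga$ as long as $r\le R$. The range thus contains $[0,R]$, and integrating the flux completes \eqref{R1}.

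Let $A=\ell\int_{B_R}ke^{\BR^p}$, and let $\langle\cdot\rangle$ be the mean with respect to this density. The radial Pohozaev identity reads
\[M^2=8\pi\ell\int_{B_R}\big(k+\tfrac12|x|k'\big)e^{\BR^p}-8\pi^2R^2\ell e^{\BR(R)^p}.\]
It gives $M^2=8\pi A\big(1-(c_\zeta+o(1))\ep+O(e^{-c\ga^p})\big)$, where
\[c_\zeta=-\frac1{2\pi}\int_{\mathbb R^2}\frac{|y|\zeta'(|y|)}{(1+|y|^2)^2}\,dy>0.\]
By \eqref{R1}, $\ka(\ga-\BR)$ has bounded first and second moments. Its variance is bounded below, because its limit is not constant. So $M=pA\langle\BR^{p-1}\rangle=\ka A(1+O(\ga^{-p}))$, which gives \eqref{R2}. For $p=2$,
\[-\int_{B_R}\BR\Delta\BR=\frac{M^2}{2A}\cdot\frac{\langle\BR^2\rangle}{\langle\BR\rangle^2},\qquad\frac{\langle\BR^2\rangle}{\langle\BR\rangle^2}-1\asymp\ga^{-4},\]
and \eqref{R3} follows.
\end{proof}

\end{document}
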